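\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\bdry}{\partial}
\newcommand{\MN}{\mathrm{MN}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}

\title{Lowering the genus of a Seifert surface has a linear cost in handle number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound how badly the low genus Seifert surfaces of a knot can fail to realize its Morse-Novikov number. Writing $\MN_g(K)$ for the least handle number of a genus $g$ Seifert surface for $K$, we prove that $\MN_g(K)-2\le(3e+1)(\MN_{g+e}(K)-2)$ and that $\MN_{g(K)}(K)\le 11\,\MN(K)+12\,g(K)$. It follows that a Morse-Novikov number of two is always realized by a minimal genus Seifert surface, and that tunnel number is bounded by a linear function of Morse-Novikov number and Seifert genus. The linear terms in $e$ and $g(K)$ are necessary: we construct hyperbolic, alternating, three-bridge knots of arbitrarily large genus and Morse-Novikov number four whose minimal genus Seifert surfaces have handle number at least twice their genus.
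\end{abstract}

\maketitle

\section{Introduction}

For a Seifert surface $F$ of a knot $K$ in $S^3$, let $M_F$ be the sutured manifold obtained by cutting the exterior of $K$ along $F$. The {\em handle number} $h(F)$ is the least number of $1$-- and $2$--handles needed to build $M_F$ from a collar of one side of $F$. The least of these handle numbers is the {\em Morse-Novikov number} $\MN(K)$, which also counts the fewest critical points of a regular circle valued Morse map on the exterior. Background may be found in \cite{God92,God93,Bak21,BMG22}; our count is that of \cite{BMG22} and is twice Goda's.

A fiber minimizes genus and handle number at once. For other knots, one asks how well the two can be minimized together. The {\em Morse-Novikov genus} $g_{\MN}(K)$ is the least genus of a Seifert surface with $h(F)=\MN(K)$. Baker and Manjarrez-Guti\'errez \cite{BMG22} showed that the tunnel number $\TN(K)$ satisfies
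\[\MN(K)\le 2\,\TN(K)\le \MN(K)+4\,g_{\MN}(K),\]
the first inequality being Pajitnov's \cite{Paj10}, and they conjectured that $g_{\MN}(K)=g(K)$; see also \cite[Question 1.4]{Bak21}. The examples of \cite{God93,MNR15,BMG23} supported the conjecture, but they later disproved it with Whitehead doubles \cite{BMG24}. To measure the failure they introduced $\MN_g(K)$, the least handle number of a Seifert surface of genus $g\ge g(K)$, and they made $\MN_{g(K)}(K)-\MN(K)$ large by taking connected sums. To our knowledge, no general upper bound on $\MN_{g(K)}(K)$ in terms of surfaces of higher genus has been known. We give two, which hold for every knot and may take the place of the conjecture.

\begin{theorem}\label{thm:main}
Let $K$ be a non-trivial knot in $S^3$.
\begin{enumerate}
\item For all integers $g\ge g(K)$ and $e\ge0$,
\[\MN_g(K)-2\le(3e+1)\bigl(\MN_{g+e}(K)-2\bigr).\]
\item $\MN_{g(K)}(K)\le 11\,\MN(K)+12\,g(K)-6$.
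\end{enumerate}
\end{theorem}

The right side of (1) vanishes at handle number two, so the conjecture is true there. This answers \cite[Problem 5.2]{BMG24}. In fact slightly more holds.

\begin{theorem}\label{thm:two}
An incompressible Seifert surface of handle number $2$ has minimal genus. If $\MN(K)\le2$, as when $K$ has tunnel number one, then $g_{\MN}(K)=g(K)$.
\end{theorem}

In particular, the doubled knots of \cite[Corollary 3.2]{BMG24}, whose Morse-Novikov number was known to be $2$ or $4$, have Morse-Novikov number $4$.

The conjecture would have bounded tunnel number by Morse-Novikov number and Seifert genus. Up to constants, (2) recovers this consequence.

\begin{cor}\label{cor:tunnel}
For every non-trivial knot, $\MN(K)\le 2\,\TN(K)\le 11\,\MN(K)+16\,g(K)-6$.
\end{cor}

At the next value of the Morse-Novikov number, the conjecture fails as badly as Theorem~\ref{thm:main} permits, up to a constant factor. It does so among alternating knots.

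\begin{theorem}\label{thm:examples}
There is a constant $c$ such that, for each $m\ge3$ with $m\not\equiv2 \pmod 3$, there is a hyperbolic, alternating, three-bridge knot $K_m$ of genus $m$ with
\[\MN(K_m)=4,\qquad \MN_{m}(K_m)\ge 2m,\qquad\text{and}\qquad \frac{m-2}{3}\le g_{\MN}(K_m)-m\le cm.\]
As a function of $g$, $\MN_g(K_m)$ takes at least $1+\log_4(m-1)$ values.
\end{theorem}

Thus no function of $\MN(K)$ alone bounds $\MN_{g(K)}(K)$ or $g_{\MN}(K)-g(K)$, and neither $3e+1$ nor $12\,g(K)$ in Theorem~\ref{thm:main} can be replaced by a sublinear function. These knots solve \cite[Problems 5.1 and 5.3]{BMG24}. The remaining two problems of that article are settled for knots in Proposition~\ref{prop:compress}.

To prove Theorem~\ref{thm:main}, we view a low genus surface $Q$ through a Morse map with few critical points. The handle number of $Q$ exceeds the number of critical points by at most twice the number of saddles at which $Q$ faces against the gradient. We then choose $Q$ so that an Euler characteristic count in the infinite cyclic cover controls these saddles. Sorting tangencies by sign goes back to Thurston \cite{Thu86}. Cutting a generalized Heegaard splitting along an incompressible surface, with annuli as the main difficulty, is the method of Scharlemann and Schultens \cite{SS00,Sch06}. Measuring the distance between Seifert surfaces in the cyclic cover is due to Kakimizu \cite{Kak92}.

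\section{Tangencies and handles}

Throughout, $K$ is a non-trivial knot with exterior $X$, and $\wt X$ is the infinite cyclic cover of $X$. A Seifert surface $Q$ is connected, properly embedded in $X$, and cooriented by the meridian. Its lifts $Q_i$ are indexed so that the coorientation points from $Q_i$ toward $Q_{i+1}$. Each lift divides $\wt X$ into a part {\em below} it and a part {\em above} it, and $M_Q$ is the region between $Q_0$ and $Q_1$. Suppose $M_Q$ is built from a collar of $Q_0$ using $c_k$ handles of index $k$. After cancelling the $0$-- and $3$--handles there remain $c_1-c_0$ handles of each of the indices $1$ and $2$, so
\begin{equation}\label{eq:net}
h(Q)\le 2(c_1-c_0).
\end{equation}

A Morse map $f\colon X\to S^1$ is {\em regular} if it fibers $\bdry X$ by longitudes and has degree one on the meridian. We allow local extrema, and we let $j(f)$ be the number of critical points of index $1$ minus the number of index $0$. Suppose a Seifert surface $Q$ misses the critical points and $\bdry Q$ is a level curve. A {\em tangency} is a point of $Q$ at which $df$ vanishes on $TQ$. It is {\em positive} if $f$ increases in the direction of the coorientation, and {\em negative} otherwise. We say $Q$ is in {\em good position} if moreover its negative tangencies are non-degenerate critical points of $f|_Q$. Nothing is required of the positive tangencies.

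A {\em stack} of negative saddles is a box $U\times[0,\delta]\subset X$, with coordinates $(x,u)$ and with $\delta$ sufficiently small, on which $f=q(x)-u$ for a function $q$ whose only critical point is a saddle, and which $Q$ meets in sheets $U\times\{u_i\}$ that are all cooriented by $\bdry_u$.

\begin{lemma}\label{lem:tangency}
Let $Q$ and $Q'$ be in good position for $f$, and let $A\subset\wt X$ be the region between a lift of $Q$ and a lift of $Q'$ lying above it. Then $A$ is built from a collar of its bottom using
\begin{itemize}
\item a $k$--handle for each critical point of index $k$ in $A$,
\item a $k$--handle for each negative tangency of index $k$ on its top, and
\item a $(k+1)$--handle for each negative tangency of index $k$ on its bottom.
\end{itemize}
In particular, if $Q$ has $s$ negative saddles, then $h(Q)\le 2j(f)+2s$. Here all the saddles of a stack may be counted as one.
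\end{lemma}

\begin{proof}
Lift $f$ to a real valued function on $A$. Take thin collars of the top and bottom, with normal coordinate $u$ increasing in the direction of the coorientation, such that $f=q(x)-u$ near each negative tangency. In each collar add to $f$ a function $\rho(u)$ that vanishes at the inner edge and whose derivative grows monotonically from $0$ there to a large constant at the boundary. The gradient of the sum points into $A$ along the bottom and out of $A$ along the top, and there are no critical points on $A\cap\bdry\wt X$.

Since the collars are thin and $\rho'\ge0$, new critical points occur only beside negative tangencies. There is exactly one beside each, where $\rho'=1$. We may take $\rho''>0$ at this point in the top collar and $\rho''<0$ in the bottom collar, so the index is $k$ or $k+1$ respectively. This gives the handle decomposition.

For $A=M_Q$, each negative minimum contributes a $0$--handle and a $1$--handle, each negative saddle a $1$--handle and a $2$--handle, and each negative maximum a $2$--handle and a $3$--handle. So $c_1-c_0=j(f)+s$, and \eqref{eq:net} applies.

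Finally, between adjacent sheets of a stack the new function is $q(x)+\psi(u)$, where $\psi$ varies by $O(\delta)$ and increases near both sheets. It has a critical point of index $1$ and one of index $2$ there. Choose $\psi_1$ with $\psi_1'>0$ and $|\psi_1-\psi|=O(\delta)$, and let $\kappa$ be a cutoff function on $U$ equal to $1$ near the saddle. As $|dq|$ is bounded below where $\kappa\neq1$, adding $\kappa(x)(\psi_1-\psi)$ removes these two critical points and creates no others when $\delta$ is small. Doing so between all adjacent sheets leaves one $1$--handle for the stack.
\end{proof}

\section{Surfaces in compression bodies}\label{sec:cb}

Let $C$ be a connected, irreducible compression body, built by attaching $1$--handles to a collar of $\bdry_-C$, or to a ball if $\bdry_-C=\emptyset$. We permit a vertical boundary. Set
\[j(C)=\chi(\bdry_-C)-\chi(C)=\tfrac12\bigl(\chi(\bdry_-C)-\chi(\bdry_+C)\bigr).\]
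Let $P\subset C$ be a properly embedded, orientable, $\pi_1$--injective surface that misses the vertical boundary and each of whose components meets $\bdry_+C$. By a {\em $\bdry$--compression} of $P$ we always mean one toward $\bdry_+C$, along an arc that does not cut a disk from $P$. It preserves these hypotheses.

\begin{lemma}\label{lem:morse}
Some finite sequence of $\bdry$--compressions turns $P$ into a union of disks and spanning annuli. Given such a sequence, there is a Morse function on $C$ with the following properties.
\begin{itemize}
\item It is minimal on $\bdry_-C$, maximal on $\bdry_+C$, and increasing along the vertical boundary.
\item Its critical points have index $0$ or $1$ and miss $P$.
\item Its restriction to $P$ has a minimum for each of the final disks, a saddle for each $\bdry$--compression, and no other critical points.
\item At each saddle it increases toward the side of $P$ that contains the $\bdry$--compressing disk.
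\end{itemize}
\end{lemma}

\begin{proof}
This is standard, but we recall the argument. A component of $P$ other than a disk or a spanning annulus contains an essential arc with both ends on $\bdry_+C$. This arc is homotopic into $\bdry_+C$. Hence the double of $P$ is not $\pi_1$--injective in the double of $C$ along $\bdry_+C$, and so it has a compressing disk $E$. Choose $E$ so that $\bdry E$ meets $\bdry_+C$ minimally. Since the double folds onto $C$ and $P$ is $\pi_1$--injective, $\bdry E$ does meet $\bdry_+C$. An outermost arc of $E\cap\bdry_+C$ cuts off a subdisk that meets $P$ in an essential arc. Folding this subdisk into $C$ and applying Dehn's Lemma gives a $\bdry$--compression. The process ends because the arcs used are disjoint, essential, and non-parallel in $P$.

Disks and incompressible spanning annuli cut $C$ into compression bodies. So for the final surface we may take a Morse function for which the annuli are vertical and each disk is a pushed-off cocore of a $1$--handle, allowing $0$--handles. Now undo the $\bdry$--compressions in reverse order, each in a new collar of $\bdry_+C$. Each adds a saddle lying directly beneath its $\bdry$--compressing disk.
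\end{proof}

A {\em piece} is a component $Z$ of $C$ cut along $P$. Its {\em faces} are the copies of components of $P$ in $\bdry Z$. Put $Z_-=Z\cap\bdry_-C$ and $j(Z)=\chi(Z_-)-\chi(Z)$. We call a piece a {\em ball} or a {\em solid torus} only when also $Z_-=\emptyset$.

A $\bdry$--compression cuts the piece containing its disk along that disk, and it otherwise leaves the topology of the pieces unchanged. So we may speak of the $\bdry$--compressions of a sequence that {\em occur in} a given original piece.

\begin{lemma}\label{lem:three}
Fix a sequence as in Lemma~\ref{lem:morse}, and let $Z$ be a piece that is not a ball. Then $j(Z)\ge0$. At most $3j(Z)$ of the $\bdry$--compressions occur in $Z$, unless $Z$ is a solid torus, in which case at most one does.
\end{lemma}

\begin{proof}
Each final piece $Z$ is obtained from a collar of $Z_-$, or from a ball, by attaching $1$--handles. Undoing a $\bdry$--compression attaches another $1$--handle, so the same is true at every stage. Thus at every stage $j(Z)\ge0$ unless $Z$ is a ball, and $j(Z)=-1$ for a ball.

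A $\bdry$--compression that separates a piece cannot produce a ball. Otherwise the face of that ball containing a copy of the $\bdry$--compressing disk would be a disk, being $\pi_1$--injective. This face does not contain the other copy, which faces the other new piece. So the arc of the $\bdry$--compression would cut a disk from the surface.

Now let $p(Z)$ be $0$ for a ball, $1$ for a solid torus, and $3j(Z)$ otherwise. Each cut lowers the total of $j$ by $1$. A non-separating cut either turns a solid torus into a ball or gives a piece $Z'$ with $p(Z')\le3(j(Z)-1)+1$. A separating cut gives two pieces, neither a ball, whose values of $p$ sum to at most $3(j(Z)-1)+2$. In every case the total of $p$ drops, and $p$ is never negative.
\end{proof}

If $P'$ is a union of components of $P$, then the $\bdry$--compressions of $P'$ in the sequence form a sequence of the same kind for $P'$. So Lemma~\ref{lem:three} applies to the pieces of $C$ cut along $P'$ as well.

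The following answers \cite[Problems 5.4 and 5.5]{BMG24} for knots.

\begin{prop}\label{prop:compress}
If a Seifert surface $F'$ is obtained by compressing $F$ and discarding any closed component, then $h(F')\le h(F)$. Consequently, if $\MN_g(K)>\MN_{g+1}(K)$, then every surface realizing $\MN_{g+1}(K)$ is incompressible.
\end{prop}

\begin{proof}
Take a Heegaard splitting of $M_F$ realizing $h(F)$. Since $M_F$ is irreducible, the compressing disk $D$ may be isotoped to meet the Heegaard surface in one circle \cite[Lemma 1.1]{CG87}. Then $D$ meets one compression body in a spanning annulus and the other in a disk. Lemma~\ref{lem:morse} gives a regular Morse map $f$ with $2j(f)=h(F)$ for which $F$ is a level and $f|_D$ has a single critical point, an extremum. As $F'$ is made from part of $F$ and copies of $D$, it has no negative saddles. Lemma~\ref{lem:tangency} gives $h(F')\le h(F)$.

By \cite[Lemma 4.5]{BMG24}, $\MN_g(K)$ is non-increasing in $g$ when $K$ is not fibered. When $K$ is fibered, it is $0$ for $g=g(K)$ and $2$ thereafter. The second statement follows.
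\end{proof}

\section{Choosing the surface}\label{sec:choose}

In this section $F$ is an incompressible Seifert surface with $h(F)=2n>0$. For $d\ge1$, say a Seifert surface $Q$ is {\em within $d$} of $F$ if it has a lift $Q_0$ lying strictly between $F_0$ and $F_d$. Let $g_d$ be the least genus of such a surface.

\begin{lemma}\label{lem:descend}
$g_d\le\max\{g(F)-d,\ g(K)\}$.
\end{lemma}

\begin{proof}
Any Seifert surface $G$ not of minimal genus is disjoint from one of smaller genus, by the following argument of Scharlemann and Thompson \cite{ST88}. We may assume $G$ is incompressible and meets a minimal genus surface $G'$ in essential curves. For large $k$, the oriented sum of $G'$ with $k$ copies of $G$ contains a copy of $G$. It has no sphere components and $k+1$ components with boundary, and its Euler characteristic exceeds $(k+1)\chi(G)$. So one of these components has smaller genus than $G$.

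If $G$ is within $i$ of $F$, then a surface disjoint from $G$ has a lift between $G_0$ and $G_1$, so it is within $i+1$ of $F$. The lemma follows by induction.
\end{proof}

Untelescope a Heegaard splitting of $M_F$ that realizes $h(F)$, as in \cite{ST94}; see also \cite{Sch06,Bak21}. The result is a pair of disjoint cooriented surfaces in $X$, a thin surface $\calR\supset F$ and a thick surface $\calS$, with the following properties.
\begin{itemize}
\item They have no sphere components, and they cut $X$ into compression bodies $C$ with $\bdry_-C\subset\calR$ and $\bdry_+C\subset\calS$. In a {\em lower} compression body the coorientations point from $\bdry_-C$ to $\bdry_+C$, and in an {\em upper} one they point the other way. The components of $\calR\cup\calS$ may be given heights in $M_F$ that increase in the direction of the coorientations.
\item The surface $\calR$ is incompressible, and $\calS$ is a strongly irreducible Heegaard surface in each component of $X$ cut along $\calR$.
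\item The sum of $j(C)$ over the lower compression bodies is $n$, as is the sum over the upper ones. Thus $\chi(\calR)-\chi(\calS)=2n$.
\end{itemize}

The Seifert surfaces $Q$ below will have $\bdry Q$ disjoint from $\calR\cup\calS$, and hence in the vertical boundary of one compression body. To fit Section~\ref{sec:cb}, we enlarge $\bdry_-$ of this compression body by a vertical annulus containing $\bdry Q$. This changes no Euler characteristic. A Morse function from Lemma~\ref{lem:morse} may afterwards be tilted slightly along that annulus without creating critical points or tangencies.

\begin{prop}\label{prop:position}
After an isotopy of $\calS$, there is a Seifert surface $Q$ of genus $g_d$ within $d$ of $F$ that either is a push-off of a component of $\calR$ or satisfies the following for each compression body $C$.
\begin{enumerate}[label=(\alph*)]
\item The surface $P=Q\cap C$ is $\pi_1$--injective, has no disk components, and each of its components meets $\bdry_+C$.
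\item No solid torus piece with at least one face has all its faces cooriented inward, or all cooriented outward.
\end{enumerate}
\end{prop}

\begin{proof}
Call $Q$ a {\em candidate} if it has genus $g_d$, is within $d$ of $F$, and meets $\calR$ only in curves essential in $\calR$. A surface of genus $g_d$ within $d$ of $F$ that meets $\calR$ in the fewest curves is a candidate. Indeed, surgering along an innermost disk in $\calR$ and keeping the component with boundary removes a curve, does not raise the genus, and keeps $Q_0$ between $F_0$ and $F_d$.

Every candidate $Q$ is incompressible. For suppose $D$ is a compressing disk. The closed curves of $D\cap F$ bound disks in $F$, and these disks miss $Q$, so the closed curves may be removed by cutting and pasting. Then the lift of $D$ attached to $Q_0$ misses $F_0$ and $F_d$. Compressing along $D$ contradicts the definition of $g_d$.

A strongly irreducible Heegaard surface may be isotoped to meet an incompressible surface without disk components only in curves essential in both \cite[Lemma 1.11]{Sch06}. Applying this in each component of $X$ cut along $\calR$, we arrange that some candidate meets $\calR\cup\calS$ only in curves essential in both surfaces. Now fix $\calS$, and among all such candidates let $Q$ have the fewest curves. Each $P=Q\cap C$ is then $\pi_1$--injective and has no disk components.

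Suppose a component of $P$ misses $\bdry_+C$. It may be isotoped into a collar of $\bdry_-C$, so it is parallel into $\bdry_-C$ \cite[Proposition 3.1]{Wal68}. If it is all of $Q$, we have the first alternative. Otherwise, pushing an innermost such component across $\calR$ reduces the number of curves. The lifted component of $\calR$ that $Q_0$ is pushed across already meets $Q_0$, so it is neither $F_0$ nor $F_d$, and the result is a candidate. This contradiction proves (a).

Suppose $Z$ is a solid torus piece violating (b). By (a), its faces are annuli that are essential in the torus $\bdry Z$, so the rest of $\bdry Z$ is a union of annuli in $\calS$. Replace the faces of $Z$ in $Q$ by these annuli, pushed slightly through $\calS$. The hypothesis on coorientations makes the result $Q'$ a cooriented surface homologous to $Q$. It has $\chi(Q')=\chi(Q)$ and meets $\calR\cup\calS$ in a proper subset of the old curves. These curves cut $Q'$ into parts with $\chi\le0$. Hence they are essential in $Q'$, and the component $Q''$ of $Q'$ with boundary has genus at most $g_d$.

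A lift of $Z$ lies between two consecutive lifts of $Q$. Its inward faces lie on the lower of these and its outward faces on the upper. So some lift of $Z$ has all its faces on $Q_0$. This lift lies in a lifted compression body that meets $Q_0$, and hence between $F_0$ and $F_d$. Therefore $Q''$ is within $d$ of $F$. It is a candidate with fewer curves, a contradiction.
\end{proof}

Given $Q$ as in Proposition~\ref{prop:position}, use the function of Lemma~\ref{lem:morse} on each lower compression body and its negative on each upper one. After rescaling to the chosen heights, these fit together to give a regular Morse map $f$ with $j(f)=n$, for which $F$ is a level and $Q$ is in good position. By the last property in Lemma~\ref{lem:morse}, the negative saddles of $Q$ correspond to the $\bdry$--compressions whose disks lie
\begin{equation}\label{eq:sides}
\text{below $Q$ in a lower compression body, or above $Q$ in an upper one.}
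\end{equation}
If $Q$ is a push-off of a component of $\calR$, we take it to lie in a level of $f$, so that it has no negative tangencies.

\section{Counting negative saddles}

Keep $F$, $n$, $d$, $Q$, and $f$ as in Section~\ref{sec:choose}. Each compression body $C$ has $d$ lifts $\wt C$ between $F_0$ and $F_d$. Let $Y(\wt C)$ be the part of $\wt C$ below $Q_0$ if $C$ is a lower compression body, and the part above $Q_0$ if $C$ is an upper one. It is a union of pieces of $\wt C$ cut along $Q_0\cap\wt C$, and we let $j(Y(\wt C))$ be the sum of $j$ over these pieces.

\begin{lemma}\label{lem:count}
Let $e=g(F)-g(Q)$. The numbers $j(Y(\wt C))$ are non-negative and sum to $nd-e$. The surface $Q$ has at most $3(nd-e)$ negative saddles, and hence
\[h(Q)\le 2n+6(nd-e).\]
\end{lemma}

\begin{proof}
Write $Y=Y(\wt C)$. No component of $Y$ is a ball, since no face is a disk and $C$ is not a ball. So $j(Y)\ge0$. From $2\chi(Y)=\chi(\bdry Y)$ we get
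\[2j(Y)=\chi(Y\cap\bdry_-\wt C)-\chi(Y\cap\bdry_+\wt C)-\chi(Q_0\cap\wt C).\]
Sum this over all $\wt C$. Each lifted component of $\calR\cup\calS$ strictly between $F_0$ and $F_d$ borders one lower and one upper compression body. Its part below $Q_0$ is counted by the former and its part above $Q_0$ by the latter. The surfaces $F_0$ and $F_d$ are each counted once in full. Therefore
\[2\sum j(Y)=d\,\chi(\calR)+\chi(F)-d\,\chi(\calS)-\chi(Q)=2nd-2e.\]

If $Q$ is a push-off of a component of $\calR$, we are done. Otherwise, we claim that no component $T$ of any $Y(\wt C)$ is a solid torus with a face. Suppose one is, and say $C$ is a lower compression body; the other case is symmetric. Let $i\le0$ be least such that $T$ has points below $Q_i$, and let $Z$ be a component of the part of $T$ below $Q_i$. Then $Z$ is a lift of a piece of $C$ cut along $Q\cap C$. It has at least one face, and all its faces lie on $Q_i$ and are cooriented outward. By Proposition~\ref{prop:position}(a), it is cut from $T$ by incompressible annuli, so it is a solid torus. This contradicts Proposition~\ref{prop:position}(b).

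Each negative saddle of $Q$ lifts to $Q_0$. By \eqref{eq:sides} it corresponds to a $\bdry$--compression of some $Q_0\cap\wt C$ that occurs in $Y(\wt C)$. By the claim and Lemma~\ref{lem:three}, there are at most $3\sum j(Y)=3(nd-e)$ of these. Now apply Lemma~\ref{lem:tangency}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For fibered knots the inequality is immediate from the values of $\MN_g$ recalled in the proof of Proposition~\ref{prop:compress}. So assume $K$ is not fibered; then $\MN_g(K)$ is positive and non-increasing in $g$. By Proposition~\ref{prop:compress}, there is an incompressible Seifert surface $F$ with $g(F)\le g+e$ and $h(F)=2n\le\MN_{g+e}(K)$. If $g(F)\le g$, then $\MN_g(K)\le2n$ and we are done.

Otherwise put $d=g(F)-g\le e$, and take $Q$ from Proposition~\ref{prop:position}. Lemma~\ref{lem:descend} gives $g(Q)\le g$, that is, $g(F)-g(Q)\ge d$. By Lemma~\ref{lem:count},
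\[\MN_g(K)-2\le h(Q)-2\le 2n-2+6(nd-d)=(3d+1)(2n-2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose $F$ is incompressible with $h(F)=2$ but is not of minimal genus. Take $n=d=1$. Then $g(Q)<g(F)$ by Lemma~\ref{lem:descend}. So Lemma~\ref{lem:count} forces every $j(Y(\wt C))$ to be $0$, and $Q$ has no negative saddles.

Apply Lemma~\ref{lem:tangency} to the region $A$ between $F_0$ and $Q_0$, recalling that $F$ has no negative tangencies. The handles arising in upper compression bodies have index $2$ or $3$. Those arising in a lower compression body $\wt C$ have index $0$ or $1$ and build $Y(\wt C)$ from a collar of $Y(\wt C)\cap\bdry_-\wt C$. Since $j(Y(\wt C))=0$, there are equally many of each. So after cancelling the $0$--handles, $A$ is built from a collar of $F_0$ with only $2$-- and $3$--handles. As $g(Q)<g(F)$, some $2$--handle is attached along an essential curve, contrary to the incompressibility of $F$.

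The second statement follows because $\MN(K)$ is realized by an incompressible surface, by Proposition~\ref{prop:compress}, and because $\MN(K)\le2\,\TN(K)$ \cite{Paj10}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume $K$ is not fibered. Let $F$ be incompressible with $h(F)=2n=\MN(K)$. Take $d$ large enough that the surface $Q$ of Proposition~\ref{prop:position} has genus $g(K)$. If $Q$ is a push-off of a component of $\calR$, then $h(Q)\le2n$. So assume that (a) and (b) hold.

Fix $C$ and let $P=Q\cap C$. A solid torus piece with exactly two faces, both longitudinal, is a parallelism between them. By (b) these two annuli are coherently cooriented. Such parallelisms group annuli of $P$ into families, and no family closes up into a cycle since $C$ is not an annulus bundle over the circle. Form $P^*$ from $P$ by keeping one annulus from each family, along with all the other components. Then $P^*$ still satisfies (a) and (b), it has no such parallelisms, and $\chi(P^*)=\chi(P)$.

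Construct $f$ by applying Lemma~\ref{lem:morse} to the surfaces $P^*$, and regard each family as very close parallel copies of its representative. The negative saddles of a family then form a stack. By Lemma~\ref{lem:tangency},
\begin{equation}\label{eq:stacks}
h(Q)\le2n+2\sum_C s(C),
\end{equation}
where $s(C)$ is the number of $\bdry$--compressions in the sequence for $P^*$.

No piece of $C$ cut along $P^*$ is a ball, and the values of $j$ on these pieces sum to $j(C)-\chi(P)$. So Lemma~\ref{lem:three} gives
\[s(C)\le3\bigl(j(C)-\chi(P)\bigr)+b,\]
where $b$ is the number of solid torus pieces in which a $\bdry$--compression occurs. In such a piece the $\bdry$--compressing disk crosses the core of a face once, so the faces are longitudinal. By (b) and the choice of $P^*$, there are at least three of them.

We claim $b\le2j(C)$. Consider the annuli of $P^*$ with both boundary curves on $\bdry_+C$; say there are $k$. None is parallel into $\bdry_+C$, since otherwise there would be a solid torus piece with one face. So their $\bdry$--compressions turn them into $k$ essential disks. Cut $C$ along just these disks, and let $\sigma(Z)$ be the number of faces of a resulting piece $Z$. Then
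\[\sum_Z\bigl(2j(Z)+\sigma(Z)\bigr)=2(j(C)-k)+2k=2j(C).\]
Every term is non-negative, because a ball has at least two faces. Each of the $b$ solid tori has become a ball with at least three faces, and so contributes at least $1$. This proves the claim.

Hence $s(C)\le5j(C)-3\chi(Q\cap C)$, and summing gives $\sum_Cs(C)\le10n+3(2g(K)-1)$. By \eqref{eq:stacks}, $h(Q)\le22n+12g(K)-6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tunnel}]
Let $Q$ realize $\MN_{g(K)}(K)$. As in \cite{BMG22}, take $2g(K)$ arcs that cut $Q$ into a disk, together with the cores of the $h(Q)/2$ $1$--handles of $M_Q$, extended to $\bdry X$. Their complement in $X$ is a handlebody. So $2\,\TN(K)\le\MN_{g(K)}(K)+4g(K)$, and Theorem~\ref{thm:main}(2) applies.
\end{proof}

\section{Alternating knots attain the linear cost.}

Let $\Gamma_m$ be the plane graph with vertices $(i,y)$ for $i=1,2,3$ and $y=0,\dots,3m$. It has {\em vertical edges} from $(i,y)$ to $(i,y+1)$, and {\em rungs} from $(i,y)$ to $(i+1,y)$ whenever $3$ divides $y$. Its bounded regions are $2m$ octagonal {\em cells}, arranged in $m$ rows of two. Color a vertex black if $i+y$ is even and white otherwise.

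Place a disk at each vertex and a half-twisted band along each edge, all of the same handedness. Since $\Gamma_m$ is bipartite, this gives an orientable surface $F_m$. Its boundary $K_m$ has a reduced, prime, special alternating diagram $D_m$, which is the plat closure of the $6$--braid
\[\beta^m\sigma_2\sigma_4,\qquad\text{where }\beta=\sigma_2\sigma_4\sigma_1^{-3}\sigma_3^{-3}\sigma_5^{-3}.\]
From now on $m\ge3$ and $m\not\equiv2\pmod3$.

\begin{lemma}\label{lem:seifert}
$K_m$ is a knot, $F_m$ has genus $m$, and $h(F_m)\ge2m$.
\end{lemma}

\begin{proof}
The counterclockwise boundaries of the cells form a basis of $H_1(F_m)$. Each band contributes half a twist to the two curves running over it, and these curves cross once on the band. So, up to an overall sign and transposition, the Seifert matrix $V$ has diagonal entries $4$, and its entry for distinct cells $r$ and $r'$ is minus the number of common edges that $\bdry r$ traverses from black to white.

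Modulo $2$, the matrix $V-V^T$ is the adjacency matrix of the $2\times m$ grid of cells. Its Pfaffian is congruent to the number of perfect matchings of this grid. These are the Fibonacci numbers $1,2,3,5,8,\dots$, which are even exactly when $m\equiv2\pmod3$. So the intersection form of $F_m$ is non-singular, $K_m$ is a knot, and $g(F_m)=m$.

The two cells of a row traverse their three common edges in opposite directions, so one of them, say $r$, begins these three edges at a black vertex. The edges that $\bdry r$ traverses from black to white are then two of these common edges and two edges on the unbounded region. So the row of $V$ for $r$ has entries $4$, $-2$, and zeros. Hence $V$ has $m$ rows that vanish modulo $2$. Now $V$ presents the first homology of $M_{F_m}$ relative to one side of $F_m$, and this group is generated by the $1$--handles of any Heegaard splitting (cf.\ \cite{God93}). So there are at least $m$ of these $1$--handles, and $h(F_m)\ge2m$.
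\end{proof}

\begin{lemma}\label{lem:unique}
$K_m$ is hyperbolic, $g(K_m)=m$, and $\MN_m(K_m)=h(F_m)$.
\end{lemma}

\begin{proof}
A Seifert surface for a special alternating link has minimal genus if and only if it arises from Seifert's algorithm on a special alternating diagram of the link. This is due to Hirasawa--Sakuma and Banks \cite{HS97,Ban11}; see \cite[Corollary 1.3]{Gre17}. Thus $g(K_m)=m$. Untwisting nugatory crossings does not change such a surface, and any reduced alternating diagram of $K_m$ is related to $D_m$ by flypes \cite{MT93}.

A flype is determined by a circle that passes through a crossing and meets the diagram in two other points. In terms of $\Gamma_m$ there are two possibilities. The circle may run along an edge and close up through a region containing both ends of that edge. In $\Gamma_m$ such a region contains the edge itself, so one side of the circle has no crossings. Or the circle may cross an edge and close up through a vertex lying on both adjacent regions. In $\Gamma_m$ two adjacent regions meet exactly in a path whose interior vertices have valence two, so one side of the circle is a row of twists continuing the given crossing. In either case the flype returns $D_m$, possibly turned over. Hence every minimal genus Seifert surface is carried to $F_m$ by a homeomorphism of $S^3$, and so has the same handle number.

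In particular $K_m$ is not fibered, so it is not a torus knot. Having a prime alternating diagram, it is hyperbolic \cite{Men84}.
\end{proof}

The next lemma is Pajitnov's perturbation argument \cite{Paj10}, carried out periodically so as to control the genus.

\begin{lemma}\label{lem:four}
There is a constant $c$ such that each $K_m$ has a Seifert surface of genus at most $cm$ and handle number at most $4$.
\end{lemma}

\begin{proof}
The permutation of $\beta$ is a $6$--cycle, so $\beta^6$ is a pure braid. Fix the residue of $m$ modulo $6$. The exterior $X$ of $K_m$ then consists of $\lfloor m/6\rfloor$ copies of a block, the exterior of $\beta^6$ in $S^2\times I$, between two end parts that do not depend on $m$. The strands are oriented in the same way in every block.

The plat position gives a Morse function $z$ on $S^3$ whose three maxima and three minima lie on $K_m$, and whose other critical points lie in the end parts of $X$, two of index $1$ and two of index $2$. We may take $z$ to be constant on each meridian of $\bdry X$ and, in each block, to be the height function, rising by $1$. Choose a map $\theta\colon X\to\mathbb R/\mathbb Z$ that restricts to an orientation preserving diffeomorphism on each meridian and is constant near these four critical points. Since $\beta^6$ is pure, we may assemble $\theta$ from one fixed map on the block and fixed maps on the end parts.

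Set $f=\theta+\Lambda z$ for an integer $\Lambda$. By compactness of the three parts, there is a $\Lambda$, independent of $m$, for which $f$ has only the four critical points of $z|_X$. As $z$ is constant on meridians, $f$ is a regular Morse map, with $j(f)=2$. Since $\Lambda$ is an integer, a generic level of $f$ meets every block in the same surface, so its first Betti number is bounded by a linear function of $m$. Its component with boundary is a Seifert surface without negative tangencies, and so has handle number at most $4$ by Lemma~\ref{lem:tangency}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By Lemmas~\ref{lem:seifert} and~\ref{lem:unique}, $K_m$ is hyperbolic of genus $m$ with $\MN_m(K_m)\ge2m\ge6$. So $\MN(K_m)>2$ by Theorem~\ref{thm:two}. Lemma~\ref{lem:four} then gives $\MN(K_m)=4$ and $g_{\MN}(K_m)\le cm$. The $6$--plat $K_m$ has bridge number exactly three, since two-bridge knots have tunnel number one.

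Theorem~\ref{thm:main}(1) with $g=m$ and $e=g_{\MN}(K_m)-m$ gives $2m-2\le2(3e+1)$, so $e\ge(m-2)/3$. With $e=1$, it shows that $\MN_g(K_m)-2$ falls by a factor of at most $4$ at each step. As this quantity descends from at least $2(m-1)$ to $2$, it takes at least $1+\log_4(m-1)$ values.
\end{proof}

\section{Problems}

We do not expect the constants in Theorem~\ref{thm:main} to be optimal. The factor $3$ comes from Lemma~\ref{lem:three} and cannot be lowered past $1$, since the doubled knots of \cite{BMG24} have $\MN_1-2=4$ and $\MN_2-2=2$.

\begin{prob}
Is $\MN_g(K)-2\le(e+1)(\MN_{g+e}(K)-2)$ for every knot $K$?
\end{prob}

The knots $K_m$ show that the dependence on $e$ has the right order when the Morse-Novikov number is $4$. They do not show that the product of the two parameters is needed.

\begin{prob}
Is $\MN_{g(K)}(K)$ bounded by a constant multiple of $\MN(K)+g_{\MN}(K)-g(K)$?
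\end{prob}

We have used that a Seifert surface for a knot is connected and that closed components may be discarded. For other manifolds the Thurston norm should take the place of the genus.

\begin{prob}
Extend Theorem~\ref{thm:main} to links, and to the handle number function of a sutured manifold defined in \cite{BMG22}.
\end{prob}

\begin{thebibliography}{MNR15}

\bibitem[Bak21]{Bak21}
Kenneth~L. Baker.
\newblock The Morse-Novikov number of knots under connected sum and cabling.
\newblock {\em J. Topol.}, 14(4):1351--1368, 2021.

\bibitem[Ban11]{Ban11}
Jessica~E. Banks.
\newblock Minimal genus Seifert surfaces for alternating links, 2011. arXiv:1106.3180.

\bibitem[BMG22]{BMG22}
Kenneth~L. Baker and Fabiola Manjarrez-Guti\'errez.
\newblock Morse-Novikov numbers, tunnel numbers, and handle numbers of sutured manifolds, 2022. arXiv:2209.13124.

\bibitem[BMG23]{BMG23}
Kenneth~L. Baker and Fabiola Manjarrez-Guti\'errez.
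\newblock Handle numbers of guts of sutured manifolds and nearly fibered knots, 2023.

\bibitem[BMG24]{BMG24}
Kenneth~L. Baker and Fabiola Manjarrez-Guti\'errez.
\newblock Handle number is not always realized by a minimal genus Seifert surface, 2024. arXiv:2411.05177.

\bibitem[CG87]{CG87}
A.~J. Casson and C.~McA. Gordon.
\newblock Reducing Heegaard splittings.
\newblock {\em Topology Appl.}, 27(3):275--283, 1987.

\bibitem[God92]{God92}
Hiroshi Goda.
\newblock Heegaard splitting for sutured manifolds and Murasugi sum.
\newblock {\em Osaka J. Math.}, 29(1):21--40, 1992.

\bibitem[God93]{God93}
Hiroshi Goda.
\newblock On handle number of Seifert surfaces in $S^3$.
\newblock {\em Osaka J. Math.}, 30(1):63--80, 1993.

\bibitem[Gre17]{Gre17}
Joshua~Evan Greene.
\newblock Alternating links and definite surfaces.
\newblock {\em Duke Math. J.}, 166(11):2133--2151, 2017.

\bibitem[HS97]{HS97}
Mikami Hirasawa and Makoto Sakuma.
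\newblock Minimal genus Seifert surfaces for alternating links.
\newblock In {\em KNOTS '96 (Tokyo)}, pages 383--394. World Sci. Publ., 1997.

\bibitem[Kak92]{Kak92}
Osamu Kakimizu.
\newblock Finding disjoint incompressible spanning surfaces for a link.
\newblock {\em Hiroshima Math. J.}, 22(2):225--236, 1992.

\bibitem[Men84]{Men84}
W.~Menasco.
\newblock Closed incompressible surfaces in alternating knot and link complements.
\newblock {\em Topology}, 23(1):37--44, 1984.

\bibitem[MNR15]{MNR15}
Fabiola Manjarrez-Guti\'errez, V\'ictor N\'u\~nez, and Enrique Ram\'irez-Losada.
\newblock Circular handle decompositions of free genus one knots.
\newblock {\em Pacific J. Math.}, 275(2):361--407, 2015.

\bibitem[MT93]{MT93}
William Menasco and Morwen Thistlethwaite.
\newblock The classification of alternating links.
\newblock {\em Ann. of Math. (2)}, 138(1):113--171, 1993.

\bibitem[Paj10]{Paj10}
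Andrei Pajitnov.
\newblock On the tunnel number and the Morse-Novikov number of knots.
\newblock {\em Algebr. Geom. Topol.}, 10(2):627--635, 2010.

\bibitem[Sch06]{Sch06}
Jennifer Schultens.
\newblock Heegaard genus formula for Haken manifolds.
\newblock {\em Geom. Dedicata}, 119:49--68, 2006. Numbering as in arXiv:math/0108028.

\bibitem[SS00]{SS00}
Martin Scharlemann and Jennifer Schultens.
\newblock Annuli in generalized Heegaard splittings and degeneration of tunnel number.
\newblock {\em Math. Ann.}, 317(4):783--820, 2000.

\bibitem[ST88]{ST88}
Martin Scharlemann and Abigail Thompson.
\newblock Finding disjoint Seifert surfaces.
\newblock {\em Bull. London Math. Soc.}, 20(1):61--64, 1988.

\bibitem[ST94]{ST94}
Martin Scharlemann and Abigail Thompson.
\newblock Thin position for $3$-manifolds.
\newblock In {\em Geometric topology (Haifa, 1992)}, volume 164 of {\em Contemp. Math.}, pages 231--238. Amer. Math. Soc., 1994.

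\bibitem[Thu86]{Thu86}
William~P. Thurston.
\newblock A norm for the homology of $3$-manifolds.
\newblock {\em Mem. Amer. Math. Soc.}, 59(339):99--130, 1986.

\bibitem[Wal68]{Wal68}
Friedhelm Waldhausen.
\newblock On irreducible $3$-manifolds which are sufficiently large.
\newblock {\em Ann. of Math. (2)}, 87(1):56--88, 1968.

\end{thebibliography}

\end{document}
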